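\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\MB}{\mathcal B}
\newcommand{\MC}{\mathcal C}
\newcommand{\MF}{\mathcal F}
\newcommand{\MT}{\mathcal T}

\begin{document}

\title[Seymour's dyadic conjecture for members of size at most four]
{Seymour's dyadic and gcd conjectures for ideal clutters with members of size at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Seymour's dyadic conjecture, and his stronger gcd conjecture, for all ideal clutters whose members have at most four elements. More generally, if the members have at most $d$ elements, then no odd prime larger than $d-2$ is needed in the denominators of optimal fractional packings.
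\end{abstract}
\maketitle

\section*{Introduction}

A clutter is called \emph{ideal} if its covering polyhedron is integral. In algebraic terms, the ideal clutters correspond to the squarefree monomial ideals whose symbolic powers are the integral closures of their ordinary powers, see \cite{GRV} and \cite{T}. The packing problem of an ideal clutter need not have an integral optimal solution. Seymour conjectured in 1975 that, for all nonnegative integer weights, it has an optimal solution which is \emph{dyadic}, that is, whose denominators are powers of $2$. He also conjectured that the integers $k$ for which there is a $\frac1k$-integral optimal solution have greatest common divisor $1$ or $2$, and he asked whether $k=4$ always works, see \cite[Section 79.3e]{Sc2}. We call the first two statements the \emph{dyadic conjecture} and the \emph{gcd conjecture}.

The dyadic conjecture is known for $T$-cuts \cite{Lo}, dicuts \cite{LY}, ideal clutters of odd cycles \cite{GG}, $T$-joins \cite{ACP} and dijoins \cite{GH}, \cite{ACLS}. Beyond these families, which come from graphs, it is known when the optimal value is two \cite{ACGT}, and when members and minimal covers meet in at most two elements, in which case there are integral optimal solutions \cite{CGM}. It is open even for binary clutters. We refer to the recent paper \cite{AGT} of Alghasi, Guenin and Tun\c{c}el, which proves a local version for binary clutters at vertices of small degeneracy.

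In this paper we prove both conjectures for all ideal clutters whose members have at most four elements. There is no restriction on the ground set, the weights or the optimal value. We do not settle the conjectures in general, and we do not answer the question about $k=4$.

In Section~1 we attach a finite abelian group to each face of the Rees cone of a clutter. These groups govern the denominators of optimal packings. Proposition~\ref{critical} describes the minimal faces whose group has order divisible by a given prime $p$. It shows in particular that all members on such a face have at least $p+1$ elements. This step is formal. It lifts lattices from a facet to a face, in the spirit of \cite{ACLS} and \cite{GH}, and it cannot exclude the prime $3$ when members have four elements, as Example~\ref{grid} shows.

Section~2 contains the main argument. Theorem~\ref{primes} states that an odd prime $p$ can occur for an ideal clutter only if some member has at least $p+2$ elements, and at least $2p+2$ elements if the clutter is binary. For the proof we look at the dual face of the covering polyhedron from the point $(1/d,\ldots,1/d)$, where $d$ is the largest size of a member. This point is a familiar tool for uniform clutters \cite{GRV}. In our situation it may lie outside the polyhedron, and it produces two facets of the dual face which are defined by coordinates and by no member. A congruence modulo $p$ then shows that one of these facets is defined by a single coordinate.

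The last section draws the consequences. The two conjectures for members of size at most four are proved in Theorem~\ref{main}. Corollary~\ref{general} treats members of arbitrary size, and gives the dyadic conjecture for ideal binary clutters with members of size at most seven. Corollary~\ref{uniform} says that a minor-minimal counterexample to the dyadic conjecture cannot be uniform. We end with an application to symbolic Rees algebras.

\section{Which denominators does an ideal clutter need?}

Let $\MC$ be a \emph{clutter} on a finite set $E$, that is, a family of subsets of $E$, called \emph{members}, none of which contains another. We assume that $\MC$ and its members are nonempty. A \emph{cover} is a set which meets every member, and $\MB$ denotes the family of minimal covers. The clutter is \emph{binary} if $|C\cap B|$ is odd for all $C\in\MC$ and $B\in\MB$, and \emph{uniform} if all members have the same size. We identify subsets and elements of $E$ with their incidence vectors, and write $x(B)=\sum_{e\in B}x_e$.

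The clutter $\MC$ is \emph{ideal} if the polyhedron $\{y\in\RR^E_+ : y(C)\geq 1 \text{ for all } C\in \MC\}$ has integral vertices. For $w\in\RR_+^E$ let $\tau(w)=\min\{w(B): B\in\MB\}$. A \emph{$w$-packing} is a vector $\lambda\in\RR_+^{\MC}$ with $\sum_C\lambda_CC\leq w$, and its \emph{value} is $\sum_C\lambda_C$. If $\MC$ is ideal, then by linear programming duality the largest value of a $w$-packing is $\tau(w)$. Packings of largest value are called \emph{optimal}.

The \emph{Rees cone} of $\MC$ is the pointed cone $R\subset \RR^E\times\RR$ generated by
\[
A=\{(C,1): C\in\MC\}\cup\{(e,0): e\in E\}.
\]
We write $(x,t)$ for the coordinates, and put $s_B(x,t)=x(B)-t$. If $\MC$ is ideal, the preceding paragraph gives
\begin{equation}\label{cone}
R=\{(x,t): x\geq 0,\ t\geq 0,\ s_B(x,t)\geq 0 \text{ for all } B\in\MB\}.
\end{equation}
We call $x_e$, $t$ and $s_B$ the \emph{defining forms}. We use the following standard facts, see \cite[Chapter 8]{Sc1}. A face $\sigma$ of $R$ is generated by $A\cap\sigma$. Its linear span $\RR\sigma$ is the common kernel of the defining forms which vanish on $\sigma$, and $\sigma=R\cap\RR\sigma$. Each facet of $\sigma$ is cut out by a defining form. Since $\sigma$ is pointed, the forms which cut out its facets have no common zero in $\RR\sigma$ other than $0$.

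For a face $\sigma$ of $R$ we set
\[
L(\sigma)=\RR\sigma\cap(\ZZ^E\times\ZZ),\qquad
\Lambda(\sigma)=\ZZ(A\cap\sigma),\qquad
\Gamma(\sigma)=L(\sigma)/\Lambda(\sigma).
\]
The group $\Gamma(\sigma)$ is finite. Its role is explained by the following standard observation.

\begin{Lemma}\label{denominators}
Let $\MC$ be ideal, and let $N$ be a positive integer such that $N\Gamma(\sigma)=0$ for all faces $\sigma$ of $R$. Then there is an integer $m_0$ such that for all $m\geq m_0$ and all $w\in\NN^E$ there is an optimal $w$-packing $\lambda$ with $mN\lambda$ integral.
\end{Lemma}

\begin{proof}
Since $(w,\tau(w))\in R$, it suffices to find $m_0$ such that $mNh\in\NN A$ for all $m\geq m_0$ and all lattice points $h$ of $R$. By Gordan's lemma these lattice points form a finitely generated monoid, so we may treat one $h$ at a time.

Let $\sigma$ be the face which contains $h$ in its relative interior. Then $h=\sum_{a\in A\cap\sigma}\mu_aa$ with all $\mu_a$ positive and rational, and $Nh=\sum_{a\in A\cap\sigma}n_aa$ with $n_a\in\ZZ$. Let $M$ be a common denominator of the $\mu_a$, and write $m=qM+r$ with $0\leq r<M$. Then
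\[
mNh=\sum_{a\in A\cap\sigma}(qMN\mu_a+rn_a)\,a,
\]
and for large $m$ all coefficients are nonnegative integers.
\end{proof}

Let $\sigma'$ be a facet of $\sigma$. The \emph{primitive form} of $\sigma'$ is the unique surjective homomorphism $\varphi\colon L(\sigma)\to\ZZ$ which has kernel $L(\sigma')$ and is nonnegative on $A\cap\sigma$. A defining form which cuts out $\sigma'$ restricts to a positive integer multiple of $\varphi$.

\begin{Lemma}\label{lifting}
Let $\sigma'$ be a facet of $\sigma$ with primitive form $\varphi$, and let $p$ be a prime. If $p\nmid\varphi(a)$ for some $a\in A\cap\sigma$, then the $p$-primary part of $\Gamma(\sigma)$ is a quotient of $\Gamma(\sigma')$.
\end{Lemma}

\begin{proof}
For $v\in L(\sigma)$ we have $\varphi(a)v-\varphi(v)a\in L(\sigma')$. Hence the image of the natural map $\Gamma(\sigma')\to\Gamma(\sigma)$ contains $\varphi(a)\Gamma(\sigma)$, and this subgroup contains the $p$-primary part of $\Gamma(\sigma)$. Now compose with the projection onto that part.
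\end{proof}

We call a face $\sigma$ of $R$ \emph{$p$-critical} if $p$ divides $|\Gamma(\sigma)|$, but does not divide $|\Gamma(\sigma')|$ for any proper face $\sigma'$ of $\sigma$. If $p$ divides the order of one of the groups $\Gamma(\sigma)$, then $R$ has a $p$-critical face.

\begin{Proposition}\label{critical}
Let $\MC$ be ideal, and let $\sigma$ be a $p$-critical face of $R$. Then the following statements hold:
\begin{enumerate}
\item[(a)] a defining form which cuts out a facet of $\sigma$ is one of the forms $s_B$, and it satisfies $s_B(a)\equiv0\pmod p$ for all $a\in A\cap\sigma$;
\item[(b)] $\sigma$ contains no vector $(e,0)$, and if $(C,1)\in\sigma$, then $|C\cap B|-1$ is a positive multiple of $p$ for some $B\in\MB$;
\item[(c)] if $p$ is odd, then up to sign $\RR\sigma$ contains at most one vector of the form $(e-f,0)$ with distinct $e,f\in E$.
\end{enumerate}
\end{Proposition}

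\begin{proof}
(a) By Lemma~\ref{lifting}, the primitive form of each facet is divisible by $p$ on $A\cap\sigma$. So the same holds for a defining form which cuts out the facet, and this form does not vanish on all of $A\cap\sigma$. This excludes $x_e$ and $t$, which take only the values $0$ and $1$ on $A$.

(b) Every $a\in A\cap\sigma$ lies off some facet of $\sigma$. By (a) there is $B\in\MB$ such that $s_B(a)$ is a positive multiple of $p$. It remains to note that $s_B(e,0)\in\{0,1\}$ and $s_B(C,1)=|C\cap B|-1$.

(c) Choose a nonzero homomorphism $\chi\colon L(\sigma)\to\ZZ/p\ZZ$ which vanishes on $\Lambda(\sigma)$. Let $\sigma_1,\ldots,\sigma_r$ be the facets of $\sigma$, with primitive forms $\varphi_1,\ldots,\varphi_r$. The restriction of $\chi$ to $L(\sigma_i)$ factors through $\Gamma(\sigma_i)$, whose order is prime to $p$. Hence $\chi$ vanishes on the kernel of $\varphi_i$, and so
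\begin{equation}\label{congruence}
\chi\equiv c_i\varphi_i \pmod p\quad\text{with } c_i\not\equiv 0,\qquad i=1,\ldots,r.
\end{equation}

Let $\delta=(e-f,0)\in\RR\sigma$ with $e\neq f$. Every form $s_B$ takes one of the values $0,1,-1$ at $\delta$. By (a), the same is then true of every $\varphi_i$. Since $\delta\neq0$, we have $\varphi_i(\delta)=\pm1$ for some $i$. Now \eqref{congruence} shows first that $\chi(\delta)\neq0$, and then that $\varphi_i(\delta)=\pm1$ for all $i$.

Let $\delta'$ be a second vector of this kind. By \eqref{congruence}, each of the signs $\varphi_i(\delta')/\varphi_i(\delta)$ is congruent to $\chi(\delta')/\chi(\delta)$ modulo $p$. As $p$ is odd, these signs have a common value $\varepsilon$. Thus all $\varphi_i$ vanish at $\delta'-\varepsilon\delta$, and therefore $\delta'=\varepsilon\delta$.
\end{proof}

Part (b) rules out odd primes when all members have at most three elements. With four elements this is no longer so. A face with group $\ZZ/3\ZZ$ can even be described entirely by covers, exactly as it would be in an ideal clutter.

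\begin{Example}\label{grid}
Let $E$ consist of nine elements $e_{ij}$, $1\leq i,j\leq3$, and two further elements $z$ and $z'$. Let $\MC$ have the six members
\[
C_i=\{e_{i1},e_{i2},e_{i3},z\},\qquad C'_j=\{e_{1j},e_{2j},e_{3j},z'\}.
\]
The set $\{z,z'\}$ and the six sets $\{e_{1\pi(1)},e_{2\pi(2)},e_{3\pi(3)}\}$, where $\pi$ is a permutation, meet every member exactly once. These covers cut out a simplicial face $\sigma$ of $R$, generated by the six members. Each member meets each of the others exactly once. So the members are themselves covers, and as covers they cut out the six facets of $\sigma$.

A vector $\sum_i\lambda_i(C_i,1)+\sum_j\mu_j(C'_j,1)$ is integral if and only if all $\lambda_i+\mu_j$ and $\sum_i\lambda_i$ are integers. Hence $\Gamma(\sigma)\cong\ZZ/3\ZZ$. If $z'$ has weight $2$ and all other elements have weight $1$, then the only optimal packing is given by $\lambda_i=1/3$ and $\mu_j=2/3$.

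This clutter is not ideal. Deleting $e_{23}$ and $e_{33}$, and contracting all remaining elements except $e_{11}$, $e_{12}$ and $z'$, leaves the edges of a triangle, whereas minors of ideal clutters are ideal \cite{Se}.
\end{Example}

\section{Critical faces at odd primes}

In view of Example~\ref{grid} we have to use idealness outside the critical face. The next theorem provides a suitable larger face.

\begin{Theorem}\label{pyramid}
Let $\MC$ be an ideal clutter, and let $d$ be the largest size of a member. Let $p$ be an odd prime, $\sigma$ a $p$-critical face of $R$, and $\MF=\{C\in\MC:(C,1)\in\sigma\}$. Assume that all members of $\MF$ have size $d$, and that their union is $E$. Then there is an element $e\in E$ such that
\begin{enumerate}
\item[(i)] $e\in T$ for some $T\in\MB$ such that $s_T$ vanishes on $\sigma$, and in particular $(e,0)\notin\RR\sigma$;
\item[(ii)] $\sigma+\RR_+(e,0)$ is a face of $R$.
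\end{enumerate}
\end{Theorem}

\begin{proof}
By Proposition~\ref{critical}(b), the face $\sigma$ is generated by the vectors $(C,1)$ with $C\in\MF$, and $d\geq p+1$. Let $\MT$ be the set of those $T\in\MB$ for which $s_T$ vanishes on $\sigma$. None of the forms $x_e$ and $t$ vanishes on $\sigma$, and hence
\begin{equation}\label{span}
\RR\sigma=\bigcap_{T\in\MT}\ker s_T.
\end{equation}
Since $(e,0)\notin\sigma$, every $e\in E$ belongs to some $T\in\MT$. So (i) holds for all $e$, and we have to find an element satisfying (ii).

Consider
\begin{align*}
H&=\{y\in\RR^E: y(C)=1\text{ for all }C\in\MF\},\\
G&=\{y\in H: y\geq0 \text{ and } y(D)\geq1\text{ for all }D\in\MC\}.
\end{align*}
Clearly $\MT\subset G$. If $y\in H$, then the form $y\cdot x-t$ vanishes on $\sigma$, so by \eqref{span} it is a linear combination of the $s_T$ with $T\in\MT$. Comparing coefficients, we see that $y$ is an affine combination of the sets in $\MT$. Thus $H$ is the affine hull of $\MT$, and also of $G$. Moreover $G$ is bounded, because every element lies in a member of $\MF$. Each facet of the polytope $G$ is therefore defined by one of the affine functions $y_e$ and $y(D)-1$. Two of these functions which define the same facet are positive multiples of each other on $H$.

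Let $u=(1/d,\ldots,1/d)$. By our assumptions,
\begin{equation}\label{view}
u\in H,\qquad u_e>0\ \text{ for all } e\in E,\qquad u(D)-1\leq0\ \text{ for all } D\in\MC.
\end{equation}
We call a facet of $G$ a \emph{coordinate facet} if it is defined by some $y_e$. It follows from \eqref{view} that a coordinate facet is not defined by any of the functions $y(D)-1$.

We claim that every $T\in\MT$ lies on a coordinate facet. Indeed, $T\neq u$ since $d>1$. As $G$ is bounded, the point $T+\alpha(T-u)$ of $H$ lies outside $G$ for large $\alpha$. Hence one of the functions $y_e$ and $y(D)-1$ which define facets of $G$, call it $\ell$, satisfies
\[
\ell(u)>\ell(T)\geq0.
\]
By \eqref{view} we have $\ell=y_e$ for some $e$. Then $\ell(T)<1/d$, and so $\ell(T)=0$. This proves the claim.

In particular there is a coordinate facet, defined by $y_{e_1}$, say. Choose $T\in\MT$ with $e_1\in T$. Then $T$ does not lie on this facet, and so the claim shows that $G$ has at least two coordinate facets.

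Suppose that $y_e$ and $y_f$ define the same facet, where $e\neq f$. Then $y_e=\beta y_f$ on $H$ for some $\beta>0$. Evaluating at a set $T\in\MT$ which contains $e$, we get $\beta=1$. Hence $(e-f,0)\in\RR\sigma$ by \eqref{span}. According to Proposition~\ref{critical}(c), there is at most one such pair $\{e,f\}$. Since $G$ has at least two coordinate facets, we conclude that there is an element $e$ such that $y_e$ defines a facet $G_e$ of $G$ which is defined by no $y_f$ with $f\neq e$, and by no $y(D)-1$.

Let $\bar y$ be a point in the relative interior of $G_e$. The form $\eta=\bar y\cdot x-t$ is nonnegative on $A$, so it cuts out a face of $R$. This face contains $\sigma$ and $(e,0)$. Let $a\in A$ with $\eta(a)=0$ and $a\neq(e,0)$. Put $\ell_a=y_f$ if $a=(f,0)$, and $\ell_a=y(D)-1$ if $a=(D,1)$. Then $\ell_a$ is nonnegative on $G$ and vanishes at $\bar y$, so it vanishes on $G_e$. By the choice of $e$ it does not define $G_e$. Hence it vanishes on all of $H$. Therefore $s_T(a)=\ell_a(T)=0$ for all $T\in\MT$, and \eqref{span} gives $a\in\sigma$. Thus the face cut out by $\eta$ is $\sigma+\RR_+(e,0)$.
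\end{proof}

We can now bound the odd primes which occur.

\begin{Theorem}\label{primes}
Let $\MC$ be an ideal clutter whose members have at most $d$ elements, and let $p$ be an odd prime which divides $|\Gamma(\sigma)|$ for some face $\sigma$ of $R$. Then
\begin{enumerate}
\item[(a)] $d\geq p+2$;
\item[(b)] $d\geq 2p+2$, if $\MC$ is binary.
\end{enumerate}
\end{Theorem}

\begin{proof}
We may assume that $\sigma$ is $p$-critical. Let $\MF=\{C\in\MC:(C,1)\in\sigma\}$, and let $U$ be the union of the members of $\MF$. Deleting the elements of $E\setminus U$, together with all members which contain one of them, gives a clutter which is ideal, and which is binary if $\MC$ is, see \cite{Se}. Its Rees cone is the face of $R$ on which the $x_e$ with $e\notin U$ vanish. By Proposition~\ref{critical}(b) this face contains $\sigma$. So we may assume that $U=E$. We may also assume that $d$ is the largest size of a member.

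It suffices to find $C\in\MC$ and $B\in\MB$ such that
\begin{equation}\label{goal}
|C\cap B|\leq d-1\qquad\text{and}\qquad |C\cap B|-1\text{ is a positive multiple of }p.
\end{equation}
Indeed, this gives (a) at once. It also gives (b), since in a binary clutter $|C\cap B|-1$ is even.

If some $C\in\MF$ has fewer than $d$ elements, then \eqref{goal} follows from Proposition~\ref{critical}(b). Otherwise let $e$ be as in Theorem~\ref{pyramid}, and let $\hat\sigma=\sigma+\RR_+(e,0)$. Choose $C\in\MF$ with $e\in C$, and a facet $\sigma'$ of $\sigma$ which does not contain $(C,1)$. Since $(e,0)\notin\RR\sigma$, the cone $\sigma'+\RR_+(e,0)$ is a facet of $\hat\sigma$.

Now $\hat\sigma$ is a face of $R$, and $\MC$ is ideal. So this facet is cut out by a defining form $\psi$. Then $\psi(e,0)=0$, and $\psi$ cuts out $\sigma'$ in $\sigma$. By Proposition~\ref{critical}(a) we have $\psi=s_B$ for some $B\in\MB$, and $\psi(C,1)=|C\cap B|-1$ is a positive multiple of $p$. Finally, $\psi(e,0)=0$ means that $e\notin B$. Hence $|C\cap B|\leq d-1$, and \eqref{goal} is proved.
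\end{proof}

\begin{Example}\label{Q6}
The prime $2$ has to be excluded. Let $Q_6$ be the clutter on the six edges of the complete graph $K_4$ whose members are the four vertex stars. It is ideal \cite{Se}, and its members have three elements. For unit weights the only optimal packing gives the value $1/2$ to each star. The face generated by the stars is $2$-critical, although $d=p+1$. Here $G$ is the triangle whose vertices are the three perfect matchings, and each of its three sides is defined by two coordinates. So it is the conclusion of Proposition~\ref{critical}(c) that fails.
\end{Example}

\section{Some consequences for packings and symbolic powers}

We first prove the result announced in the title. The last paragraph of the proof is the usual argument for compressed polytopes, compare \cite{Su}.

\begin{Theorem}\label{main}
Let $\MC$ be an ideal clutter whose members have at most four elements. Then there is an integer $k_0$ such that for every even $k\geq k_0$ and every $w\in\NN^E$ there is a $\frac1k$-integral optimal $w$-packing. In particular, $\MC$ satisfies the dyadic conjecture and the gcd conjecture.
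\end{Theorem}

\begin{proof}
By Lemma~\ref{denominators} it suffices to show that $2\Gamma(\sigma)=0$ for every face $\sigma$ of $R$. By Theorem~\ref{primes}(a), each $\Gamma(\sigma)$ is a $2$-group. We use induction on $\dim\sigma$, the case $\sigma=\{0\}$ being trivial. If the primitive form of some facet takes an odd value on $A\cap\sigma$, then Lemma~\ref{lifting} and the induction hypothesis give the assertion.

Otherwise let $\psi_1,\ldots,\psi_r$ be defining forms which cut out the facets of $\sigma$. Their values on $A\cap\sigma$ are even. These values lie between $0$ and $3$, because members have at most four elements. So they are $0$ or $2$.

We claim that every $v\in\sigma$ for which all $\psi_i(v)$ are even integers belongs to $\NN(A\cap\sigma)$, and we prove this by induction on $\sum_i\psi_i(v)$. If the sum is zero, then $v=0$. Otherwise choose $a\in A$ in the smallest face containing $v$. If $\psi_i(v)=0$, then $\psi_i(a)=0$. If $\psi_i(v)\neq0$, then $\psi_i(v)\geq2\geq\psi_i(a)$. Hence $v-a\in\sigma$, all $\psi_i(v-a)$ are even, and their sum is smaller because $a\neq0$. This proves the claim. It follows that $2h\in\Lambda(\sigma)$ for every lattice point $h$ of $\sigma$. These points generate the group $L(\sigma)$, and so $2\Gamma(\sigma)=0$.
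\end{proof}

By Example~\ref{Q6}, the word ``even'' cannot be omitted. For larger members we obtain the following.

\begin{Corollary}\label{general}
Let $\MC$ be an ideal clutter whose members have at most $d$ elements, and let $w\in\NN^E$.
\begin{enumerate}
\item[(a)] There is a rational optimal $w$-packing whose denominators have no odd prime factor larger than $d-2$. In particular, if $d\leq6$, then denominators of the form $2^i3^j$ suffice.
\item[(b)] If $\MC$ is binary, the same holds with $d/2-1$ in place of $d-2$. In particular, the dyadic conjecture holds for ideal binary clutters whose members have at most seven elements.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $N$ be the product of the orders of all the groups $\Gamma(\sigma)$. Its odd prime factors are bounded by Theorem~\ref{primes}. Apply Lemma~\ref{denominators} with $m$ a large power of $2$.
\end{proof}

Theorem~\ref{pyramid} also gives information when the size of the members is not bounded. Recall that the contraction $\MC/e$ consists of the minimal sets among the $C\setminus\{e\}$ with $C\in\MC$, and that minors are obtained by deletions and contractions.

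\begin{Corollary}\label{uniform}
Let $\MC$ be an ideal clutter which violates the dyadic conjecture, while all its proper minors satisfy it. Then $\MC$ is not uniform.
\end{Corollary}

\begin{proof}
We first note that an ideal clutter violates the dyadic conjecture if and only if its Rees cone has a $p$-critical face for some odd prime $p$. If there is no such face, then the conjecture holds by Lemma~\ref{denominators}. Conversely, let $\sigma$ be such a face, and let $v\in L(\sigma)$ have order $p$ in $\Gamma(\sigma)$. After adding a large multiple of $\sum_{a\in A\cap\sigma}a$, we may assume that $v=(w,k)\in\sigma$. Some form $s_B$ vanishes on $\sigma$, for otherwise $(C,1)\in\sigma$ would imply $(e,0)\in\sigma$ for all $e\in C$, contrary to Proposition~\ref{critical}(b). Hence $k=\tau(w)$. A dyadic optimal $w$-packing would express $v$ as a nonnegative dyadic combination of elements of $A$. Only elements of $A\cap\sigma$ could occur in it, since $\sigma$ is a face. So the order of $v$ in $\Gamma(\sigma)$ would be a power of $2$, a contradiction.

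Now suppose that $\MC$ is uniform, and let $\sigma$ be $p$-critical with $p$ odd. The members on $\sigma$ have union $E$. Otherwise, as in the proof of Theorem~\ref{primes}, $\sigma$ would be a $p$-critical face for a proper deletion minor. So Theorem~\ref{pyramid} applies. Let $e$ and $T$ be as in that theorem, and let $\pi$ be the projection which omits the coordinate $x_e$.

The map $\pi$ takes the cone $R$ and the monoid $\NN A$ onto the corresponding cone and monoid of the ideal clutter $\MC/e$. The face $\hat\sigma=\sigma+\RR_+(e,0)$ is cut out by a linear form which does not involve $x_e$. Hence $\pi(\hat\sigma)=\pi(\sigma)$ is a face of $\pi(R)$, and $\Lambda(\pi(\sigma))=\pi(\Lambda(\sigma))$. On $\RR\sigma$ we have $x_e=t-x(T\setminus\{e\})$, so $\pi$ maps $L(\sigma)$ isomorphically onto $L(\pi(\sigma))$. Thus $\Gamma(\pi(\sigma))\cong\Gamma(\sigma)$. By the first paragraph, $\MC/e$ violates the dyadic conjecture, a contradiction.
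\end{proof}

Finally we translate Theorem~\ref{main} into algebra. Let $K$ be a field, $S=K[X_e:e\in E]$, and let $I\subset S$ be the squarefree monomial ideal generated by the monomials $X^C$ with $C\in\MC$. The symbolic powers of $I$ are
\[
I^{(k)}=\bigcap_{B\in\MB}(X_e:e\in B)^k.
\]
A monomial $X^w$ lies in $I^k$ if and only if $(w,k)\in\NN A$. It lies in the integral closure $\overline{I^k}$ if and only if $(w,k)\in R$, and it lies in $I^{(k)}$ if and only if $\tau(w)\geq k$. The clutter $\MC$ is ideal if and only if $I^{(k)}=\overline{I^k}$ for all $k$, see \cite{GRV} and \cite{T}.

\begin{Corollary}\label{algebra}
Let $I\subset S$ be a nonzero proper squarefree monomial ideal, generated in degrees at most four, such that $I^{(k)}=\overline{I^k}$ for all $k$. Then the following hold:
\begin{enumerate}
\item[(a)] there is an integer $q_0$ such that $f^q\in I^{qk}$ for all even $q\geq q_0$, all $k\geq 1$ and all monomials $f\in I^{(k)}$;
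\item[(b)] if $K$ has characteristic $2$, then a power of the Frobenius map takes the symbolic Rees algebra $\bigoplus_{k\geq0}I^{(k)}$ into the Rees algebra $\bigoplus_{k\geq0}I^k$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) Let $q_0$ be the integer $k_0$ of Theorem~\ref{main}, and let $f=X^w$. A $\frac1q$-integral optimal $w$-packing shows that $f^q\in I^{q\tau(w)}$, and we have $\tau(w)\geq k$.

(b) Let $q\geq \max\{q_0,2\}$ be a power of $2$. Raising to the $q$th power is additive, so the assertion follows from (a).
\end{proof}

The first case of the dyadic conjecture which our method leaves open is that of the prime $3$ for members of size five. There the members on a critical face need not have the largest size, and the point $u$ in \eqref{view} is no longer available.

\end{document}
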